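# Optimal cooling of an ultracold plasma by embedded Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far Rydberg atoms can lower the electron temperature of a weakly coupled ultracold plasma, within the standard kinetic model based on the Mansbach–Keck collision rates. Atoms may be excited to any levels at any times, removed, or de-excited by emission. We derive the exact maximum of the cooling factor for $\rho$ excitations per initial electron, and give a protocol that approaches it. The maximum is 5.5 for $\rho=1$ and 16 for $\rho=2$, and it grows without limit, with an exponent tending to $\gamma=3.78$. The same exponent appears in a sharp $H$-theorem for the plasma.

---

Strong coupling of the electrons in an ultracold plasma has proved hard to reach, because recombination heats a plasma that starts too cold [1]. Vanhaecke, Comparat, Tate and Pillet proposed to cool the electrons afterwards, by embedding Rydberg atoms that take up heat as they ionize [2]. With about one atom per electron, they estimated that the temperature changes by at most a factor 5, without determining the sign. Simulations by Pohl *et al.* then showed that either sign occurs and that the cooling is limited [3]. Crockett *et al.* measured the crossover from cooling to heating, at a binding energy of $(2.7\pm0.5)k_BT_e$, and also expected only a limited gain in coupling [4]. These studies examine particular levels, doses and delays. To our knowledge, no bound valid for every way of using the atoms has been given.

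In this letter we derive such a bound and show that it cannot be improved. We first find the largest heat that one undriven atom can absorb. We then solve the full nonlinear problem, with any number of atoms and a changing temperature. The method is the verification argument of optimal stopping theory [5], applied to the kinetic equations.

The plasma has $N_e$ Maxwellian electrons at a uniform temperature $T$ (we set $k_B=1$), and its size $\sigma(t)$ is any nondecreasing function. Initially $N_e=N_0$, $T=T_0$, $\sigma=\sigma_0$, and there are no Rydberg atoms. We use the collision rates of Mansbach and Keck [6], which are standard for these plasmas [1,7]. An atom of binding energy $B$ goes to $dB'$ at the rate

$$
k\,(B/B')^{m+1}dB'\quad(B'>B),\qquad k\,e^{-(B-B')/T}dB'\quad(B'<B),\tag{1}
$$

where $m=3.83$ and $B'<0$ means ionization. The prefactor is $k\propto n_eT^{-0.17}B^{-2.33}$, with $n_e$ the local electron density. We use only its positivity, so the density profile is irrelevant. The electron energy $\frac32N_eT$ gains whatever binding energy the atoms gain in collisions, an ionized atom counting as $B=0$. Expansion alone conserves $T\sigma^2$. Recombination and electron evaporation are neglected [8].

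A *protocol* is any sequence of three operations, none of which acts on the free electrons:

- excitation of a new atom to any level;
- removal of an atom;
- transfer of an atom to a deeper level by spontaneous or stimulated emission.

We write $N_R$ for the total number of excitations and $\nu(dB)$ for the atomic population, and assume that the mean number of collisions is finite. The single pulses of Refs. [2,4] are special cases.

Choose a reference temperature $\theta$ and put $x=B/\theta$, $r=T/\theta$. Let $u(x)$ be constant for $x<0$, jump by $-\kappa$ at $x=0$, and have slope $w(x)$ for $x>0$. Collisions change the mean of $u$ at the rate $k\theta\,\mathcal L_ru$ per atom. Integrating (1) by parts gives $\mathcal L_ru=A-C_r$, where

$$
A=\frac{x^{m+1}}{m}\int_x^\infty \frac{w(y)}{y^{m}}\,dy,\qquad
C_r=r\int_0^x e^{(y-x)/r}w(y)\,dy-r\kappa e^{-x/r}.\tag{2}
$$

These functions obey

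$$
xA'=(m+1)A-x^2w/m,\qquad C_r'=rw-C_r/r.\tag{3}
$$

We define $M=m(m-1)$ and

$$
\ell=\frac{x(m+x)}{m(m+1+x)},\quad c=\frac{x^{m+1}e^{-x}}{m+x},\quad w_0=\frac c\ell,\quad F=e^x(1-\ell),\quad H=\int_0^x w_0 .
$$

Four facts follow by direct calculation.

(a) For $w=\beta w_0$ and $r=1$, Eqs. (3) are solved by $A=C_1=\beta c$.

(b) We have $e^{-x}F'=\ell w_0'/w_0=1-\ell-\ell'$. This quantity decreases, because $\ell$ is increasing and convex. So $F$ and $w_0$ both rise up to $\bar x=3.31$ and fall afterwards.

(c) The difference
$$\ell-\frac{x^2}M=\frac{x(M-2x-x^2)}{M(m+1+x)}$$
changes sign at $x_*=\sqrt{M+1}-1=2.44$. The functions $x^2/c$ and $G=e^x(x^2/M-1)$ both increase for $x>x_*$.

(d) Suppose that $w=1$ beyond some $b\ge x_*$ and that $C_1(b)=b^2/M$. Then for $x\ge b$ we have $A=x^2/M$ and $\mathcal L_1u=e^{-x}[G(x)-G(b)]\ge0$.

The first part of the analysis concerns undriven atoms. Here the volume is fixed, and atoms may be excited or removed but not de-excited. By (a), $\mathcal L_1H=0$, so an atom left alone at fixed temperature is eventually ionized with probability $1-H(x)/H(\infty)$ [9]. The remaining atoms sink to deep levels and heat the plasma. The balance between these two outcomes gives the following result.

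*To first order in $N_R/N_0$, the largest possible cooling by undriven atoms is $-\delta T/T=1.74\,N_R/N_0$. It is obtained with $B=1.59\,T$. Atoms excited with $B\ge4.53\,T$ do not cool at any time.*

To prove this, let $b_0$ and $\beta_0$ solve $\beta_0c(b_0)=b_0^2/M$ and $\beta_0H(b_0)=b_0+\frac32$. This gives $b_0=4.53$ and $\beta_0=0.996$ [10]. Put

$$
v_0(x)=x+\tfrac32-\beta_0H(x)\quad(0<x<b_0),\qquad v_0(x)=0\quad(x\ge b_0).
$$

By (b) and (c), $v_0$ rises from $\frac32$ to a single maximum and then falls to zero. The maximum is 2.61, at $x=1.59$.

Take $u=x-v_0$ for bound atoms and $u=-\frac32$ for ionized ones, so that $\kappa=0$. Since $C_1(0)=0$ and $A(b_0)=\beta_0c(b_0)$, fact (a) gives $\mathcal L_1u=0$ below $b_0$. Fact (d) gives $\mathcal L_1u\ge0$ above it. For $r\le1$ we have $C_r\le C_1$, so $\mathcal L_ru\ge0$ as well.

At fixed $\theta\ge T$, collisions therefore increase

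$$
\Psi=\tfrac32N_e(r-1)-\int v_0\,d\nu ,
$$

at the rate $\theta\int k\,\mathcal L_ru\,d\nu$. An excitation lowers $\Psi$ by $v_0(x)$, and a removal cannot lower it. To first order in the dose, this gives $-\delta T/T\le\frac23v_0(x)N_R/N_0$. Equality holds at long times if atoms are removed once they pass $b_0$, which proves the statement. Starting the same argument at the moment when $T$ is highest gives $T/T_0\ge1-1.74\,N_R/N_e$ for any dose.

The second part of this letter treats arbitrary protocols and doses. A falling temperature now shifts every atom to larger $x$, so an atom that has already absorbed heat can become useful again. Emission has the same effect, and the function that replaces $v_0$ must be nonincreasing.

For $0<a\le x_*$, define $\beta$ and $b\ge x_*$ by

$$
\beta w_0(a)=1,\qquad \beta c(b)=b^2/M.\tag{4}
$$

By (b) and (c), $\beta$ and $b$ are unique and decrease with $a$, and $b=x_*$ when $a=x_*$. Let $w=\beta w_0$ on $(a,b)$ and $w=1$ elsewhere. Since $\beta w_0(b)=b^2/[M\ell(b)]\ge1$, fact (b) gives $w\ge1$ everywhere. We put

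$$
v(x)=\int_x^\infty(w-1)\,dy,\qquad V=v(0)=\beta[H(b)-H(a)]-(b-a),\qquad Q=F(a)+\tfrac12 .
$$

As $a$ grows to $x_*$, $Q$ increases and $V$ decreases to zero. They are equal at $a=1.50$, where $V=3.50$. The relations

$$
1+\rho=\frac QV,\qquad S(\rho)=\frac23\int_0^\rho V\,d\rho'=\frac23\int_0^\rho\frac{Q\,d\rho'}{1+\rho'}\tag{5}
$$

thus define $a$, $b$, $V$, $Q$ and $S$ for every $\rho\ge0$. Our main result is the following.

*Every protocol satisfies, at all times,*

$$
\boxed{\;\frac{T_0\sigma_0^2}{T\sigma^2}\le e^{S(N_R/N_0)}\;}\tag{6}
$$

*and for every value of $N_R/N_0$ there are protocols that come arbitrarily close to equality.*

The exponent $dS/d\ln(1+\rho)=\frac23Q$ increases from 2.33 at $\rho=0$ to

$$
\gamma=\frac13+\frac{4x_*e^{x_*}}{3M}=3.78\tag{7}
$$

as $\rho\to\infty$. Table I lists some values.

**Table I.** Optimal cooling factor and thresholds, from Eqs. (4) and (5) [10].

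| $\rho$ | 0 | 0.25 | 1 | 2 | 5 |
|---|---|---|---|---|---|
| $e^{S}$ | 1 | 1.7 | 5.5 | 16 | 115 |
| $a$ | 1.50 | 1.56 | 1.68 | 1.78 | 1.94 |
| $b$ | 4.76 | 4.61 | 4.32 | 4.09 | 3.76 |

The proof of (6) rests on two inequalities. Take $u=x-v$ for bound atoms and $u=Q-V-\frac32$ for ionized ones, so that $\kappa=F(a)-1$. The first inequality is

$$
\mathcal L_ru(x)\ge0\quad\text{for all }x>0,\ 0<r\le1,\tag{8}
$$

with equality for $r=1$ and $a\le x\le b$.

We have $C_1(a)=1-(1+\kappa)e^{-a}=\ell(a)=\beta c(a)$ and $A(b)=\beta c(b)$. Fact (a) then gives the equality on $[a,b]$, and (d) gives (8) for $r=1$ and $x\ge b$.

For $x\le a$, Eq. (2) gives $A=x^2/M+\Delta x^{m+1}$, with $\Delta=[\ell(a)-a^2/M]/a^{m+1}\ge0$. Hence

$$
\mathcal L_ru=r^2D\!\left(\frac xr;\frac\kappa r,\,r^{m-1}\Delta\right),\qquad
D(\xi;\kappa,\Delta)=\frac{\xi^2}M+\Delta\xi^{m+1}-1+(1+\kappa)e^{-\xi}.
$$

For the pair $(\kappa,\Delta)$ belonging to $a$, differentiation gives

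$$
(\xi^{-m-1}D)'=\xi^{-m-2}(m+1+\xi)\,e^{-\xi}\,[F(\xi)-F(a)].
$$

By (b), $\xi^{-m-1}D$ falls to zero at $\xi=a$, then rises, and finally falls to its limit $\Delta\ge0$. So $D\ge0$ for all $\xi>0$.

Since $D$ increases with $\kappa$ and $\Delta$, it suffices to show that $(\kappa/r,\,r^{m-1}\Delta)$ dominates the pair belonging to some $a'\le x_*$. If $\kappa/r\ge\kappa(x_*)$, take $a'=x_*$, for which $\Delta=0$. Otherwise choose $a'\ge a$ with $\kappa(a')=\kappa/r$. We then need $\kappa^{m-1}\Delta$ to be nonincreasing in $a$. One finds $d\Delta/da=-a^{-m-1}(1-\ell-\ell')$, hence $d\Delta/d\kappa=-a^{-m-1}e^{-a}$, and the condition becomes

$$
\frac{1-e^{-a}}a\ge1-\frac1{m+1+a}-\frac am .
$$

The left side is convex, so its tangent at $a=1$ bounds it below by $0.896-0.265a$. For $a\le x_*$ the right side is at most $0.863-0.261a$. The condition holds, and (8) is proved for $x\le a$.

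For $x\ge a$, Eq. (3) shows that $Y=C_1-C_r$ obeys

$$
Y'+Y/r=(1-r)\,(w+C_1/r)\ge0,
$$

because $C_1>0$ there. We have just shown that $Y(a)=\mathcal L_ru(a)\ge0$. Thus $Y\ge0$ and $\mathcal L_ru\ge\mathcal L_1u\ge0$, which completes the proof of (8).

For the second inequality we label the family by $s=S(\rho)$, so that $d\rho/ds=3/(2V)$. Put $\varphi(x,s)=v(x)/V$. This function is continuous and nonincreasing in $x$, equal to 1 for $x\le a$ and to 0 for $x\ge b$. We claim that

$$
x\,\partial_x\varphi\le\partial_s\varphi .\tag{9}
$$

Let $\mu=-d\ln V/ds\ge0$. Because $Q=(1+\rho)V$ increases with $s$, we have $\mu\le3/(2Q)$. Therefore

$$
\mu<1,\qquad \mu V\le\tfrac32 .\tag{10}
$$

Both sides of (9) vanish outside $[a,b]$. Inside, $\varphi=1-V^{-1}\int_a^x(\beta w_0-1)\,dy$. Since $\beta$ decreases with $s$ and $w(a)=1$, it is enough to show that

$$
J(x)=x(w-1)-\mu\int_a^x(w-1)\,dy\ge0 .
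$$

We have $J(a)=0$ and $J'=w\,(xw'/w+1-\mu)-(1-\mu)$, which is nonnegative for $x\le\bar x$. Beyond $\bar x$, both $w$ and

$$
\frac{xw'}w=m-x+\frac{x}{m+1+x}-\frac{2x}{m+x}
$$

decrease, so $J'$ changes sign at most once. It remains to check, for $b>\bar x$, that

$$
J(b)=\frac{b\,(b^2+2b-M)}{(m-1)(m+b)}-\mu V\ge0 .
$$

The first term increases with $b$. It exceeds 1.08 at $b=3.3$ and 1.59 at $b=3.6$. For $b\ge3.6$, the bound $\mu V\le\frac32$ suffices. For $b<3.6$ we have $\beta<0.67$, $w_0<2.19$ and $a>1.5$, so $\mu V\le V<0.47\times2.1<1$. This proves (9).

We can now follow an arbitrary protocol up to a time $t_f$ at which $S_f=\ln(T_0\sigma_0^2/T_f\sigma_f^2)$ is positive. The protocol may include periods of heating. To allow for them, we define the reference temperature from the future of the trajectory:

$$
\theta(t)\,\sigma^2(t)=\max_{t\le t'\le t_f}T(t')\sigma^2(t'),\qquad s(t)=\ln\frac{\theta\sigma^2}{T_f\sigma_f^2}.
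$$

Then $r\le1$, and $s$ decreases to zero, changing only while $r=1$. With $\rho$ and $V$ evaluated at $s(t)$, consider

$$
\Phi=\rho N_e-\frac{3N_e}{2V}(1-r)-\int\varphi(B/\theta,s)\,d\nu .\tag{11}
$$

This quantity changes in four ways.

1. Collisions, at fixed $\theta$ and $s$, change it at the rate $(\theta/V)\int k\,\mathcal L_ru\,d\nu$, because $\rho V=Q-V$. This rate is nonnegative by (8).
2. Expansion, at fixed $s$, leaves $r$ unchanged and increases each $B/\theta$. It cannot lower $\Phi$.
3. A decrease of $s$ by $\delta$ occurs at $r=1$ and lowers $\ln\theta$ by $\delta$. The first term of (11) loses $3N_e\delta/(2V)$, and the second gains the same amount. The third cannot decrease, by (9).
4. Removal and de-excitation cannot lower $\Phi$, and each excitation lowers it by at most 1.

At $t_f$ we have $r=1$ and $\rho=0$, so $\Phi(t_f)\le0$. It follows that $N_R\ge\Phi(0)$.

At the initial time, $\nu=0$, $s=s_0\ge S_f$ and $r=e^{S_f-s_0}$. Since $\mu<1$,

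$$
\rho(s_0)-\rho(S_f)=\frac32\int_{S_f}^{s_0}\frac{ds}{V(s)}\ge\frac{3}{2V(s_0)}\left(1-e^{S_f-s_0}\right).
$$

Hence $\Phi(0)\ge N_0\,\rho(S_f)$, which proves (6).

The protocol that approaches the bound works at fixed volume, in small batches. Let $s$ be the logarithm of the cooling factor still required, and let $\rho$, $a$, $b$, $V$ be the corresponding values. Excite $\epsilon N_e$ atoms to $B=aT$. Whenever a collision leaves an atom bound with $B<aT$, de-excite it back to $aT$. Whenever $B>bT$, remove it. When only a fraction $\epsilon$ of the batch remains, remove those atoms too, update the thresholds, and repeat.

Each collision ionizes with a probability bounded below, so the mean number of collisions per atom is bounded and $T$ changes by $O(\epsilon)$ during a batch. Let $p$ be the probability that an atom is ionized. Let $hT$ be the mean heat that it takes from the electrons, including the $\frac32T$ needed to warm a released electron.

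All collisions start in $[a,b]$, where $\mathcal L_1u=0$, so their mean total change of $u$ vanishes. The resets and the removals beyond $b$ leave $v$ unchanged, and $v$ goes from $V$ to 0. It follows that $h=V(1+\rho p)$ up to $O(\epsilon)$. Up to relative errors $O(\epsilon)$, one batch therefore gives

$$
\delta s=-\tfrac23h\epsilon,\qquad \delta N_e=p\,\epsilon N_e,\qquad \delta(\rho N_e)=-\epsilon N_e .
$$

Thus $\rho N_e$ falls by the number of atoms used. It reaches zero after $O(1/\epsilon)$ batches, with $N_R=N_0\,\rho(S_f)\,[1+O(\epsilon)]$. The bound (6) is therefore sharp.

The end point $a=x_*$ of the family gives a further law. There $v=0$ and $Q=\frac32\gamma$, and (8) with $\theta=T$ reads

$$
\frac32N_e\,\frac{d}{dt}\ln\!\left(T\sigma^2N_e^{\gamma}\right)=T\int k\,\mathcal L_1u\,d\nu\ge0 .\tag{12}
$$

So *$T\sigma^2N_e^\gamma$ never decreases, whatever is done to the bound atoms*. This includes upward transitions between bound levels, driven by microwaves or blackbody radiation. Equality holds when all atoms are at $B=x_*T$.

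One can approach equality without any state selection, by repeatedly exciting atoms to $2.44\,T$ and removing all of them before most have collided. At fixed volume the coupling parameter $\Gamma\propto N_e^{1/3}/T$ then grows as $N_e^{4.11}$, which by (12) is the fastest growth possible.

To conclude, we have found the exact limit of cooling by embedded Rydberg atoms in the model (1). The factor 5 of Ref. [2] was an estimate for one level and one delay, and it depended on an assumed range for the depth of the electron trap. At the same dose, we find an optimum of 5.5 over all levels and schedules. There is no fixed ceiling, since the optimum grows faster than the square of the dose.

The numerical constants belong to the Mansbach–Keck fit, and the corrections known for small energy transfers [11] would shift them. We have not assessed whether the optimal protocol can be run in an experiment. For protocols that only add atoms, Eq. (6) holds but we have not shown it to be sharp. Because recombination is left out, our results do not decide whether $\Gamma\sim1$ can be reached.

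---

[1] T. C. Killian, T. Pattard, T. Pohl and J. M. Rost, Phys. Rep. **449**, 77 (2007).

[2] N. Vanhaecke, D. Comparat, D. A. Tate and P. Pillet, arXiv:quant-ph/0401045.

[3] T. Pohl, D. Comparat, N. Zahzam, T. Vogt, P. Pillet and T. Pattard, Eur. Phys. J. D **40**, 45 (2006).

[4] E. V. Crockett, R. C. Newell, F. Robicheaux and D. A. Tate, Phys. Rev. A **98**, 043431 (2018).

[5] G. Peskir and A. Shiryaev, *Optimal Stopping and Free-Boundary Problems* (Birkhäuser, 2006).

[6] P. Mansbach and J. Keck, Phys. Rev. **181**, 275 (1969).

[7] T. Pohl, T. Pattard and J. M. Rost, arXiv:physics/0405125.

[8] Relative to the collisions (1) at $B\sim T$, three-body recombination is of order $\Gamma^3N_e/N_b$, where $N_b$ is the number of atoms present. The small batches used here require $\Gamma^3\ll N_b/N_e\ll1$, which is possible at weak coupling. The model also ignores the discreteness of the levels and the truncation of the electron distribution discussed in Ref. [2].

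[9] By detailed balance, this is the stationary problem that Mansbach and Keck studied to obtain the recombination rate [6]. We claim no novelty for it.

[10] Decimal values were evaluated by hand from the formulas, using Simpson's rule for $H=c+\int_0^xc$. For checking, $H=0.399,\ 0.997,\ 2.884,\ 5.032,\ 6.000,\ 6.438$ at $x=1.5,\ 2,\ 3,\ 4,\ 4.5,\ 4.75$.

[11] T. Pohl, D. Vrinceanu and H. R. Sadeghpour, Phys. Rev. Lett. **100**, 223201 (2008).
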